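\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathsf{A}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
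\newcommand{\NL}{\mathsf{N}_{\mathsf{L}}}
\newcommand{\NR}{\mathsf{N}_{\mathsf{R}}}
\newcommand{\Ex}{\mathsf{Ex}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\wt}{wt}
\newcommand{\aststitle}[1]{\begin{center}$\ast\ast\ast$ #1 $\ast\ast\ast$\end{center}}

\begin{document}

\title[Criteria for the strong identity condition]{Level-zero and irreducibility criteria for the strong identity condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Liu characterized the strong identity condition (SIC) for an almost-canonically seminormed ring by conditions at all levels and on both sides. Under additional hypotheses, they also characterized it by a Morita-type equivalence with the Zhu algebra. We remove these hypotheses and reduce each characterization to level zero. In particular, SIC holds if and only if every exhaustive left module is induced from the Zhu algebra. For a vertex operator algebra of CFT type, projectivity of a single canonical module suffices.

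We then show that SIC can be tested on simple modules. Let a strongly finitely generated vertex operator algebra of CFT type be given, and suppose that its Zhu algebra, or the centralizer in it of a reductive Lie algebra of currents acting semisimply, satisfies a polynomial identity. Then SIC holds if and only if all generalized Verma modules with irreducible bottom are irreducible. This includes all $C_2$-cofinite and all affine vertex operator algebras of CFT type. For general seminormed rings with Noetherian Zhu algebra, the criterion is false.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The algebraic theory of conformal blocks compares nodal curves with smooth ones through the mode transition algebra $\fA$ of Damiolini, Gibney and Krashen. A vertex operator algebra (VOA) of CFT type satisfies \emph{smoothing} exactly when $\fA$ satisfies the \emph{strong identity condition} (\textbf{SIC}) \cite[Theorem 5.0.3]{DGK23}.

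Gao and Liu \cite[Theorem A]{GL26} translated SIC into representation theory for an arbitrary almost-canonically seminormed ring $U$. They proved it equivalent to each of three conditions: the existence of a suitable infinite orthogonal expansion of $1$; the projectivity of all the canonical modules $\fL^n$ and $\fR^n$; and Morita-type equivalences for the thick Zhu algebras of all levels. The Zhu algebra $\A=\A_0$ is far more accessible than its higher analogues. However, their passage from a Morita-type equivalence for $\A$ back to SIC assumes quasi-rigidity, a Frobenius condition, or an augmentation \cite[\S7]{GL26}. This leaves the question: \emph{how much of SIC can be read off from $\A$ and its simple modules?}

\subsection*{Results and applications}

Write $\Phi^{\mathsf L}_0$ and $\Phi^{\mathsf R}_0$ for induction from left and right $\A$-modules. The remaining notation is recalled in \S\ref{sec:basic}. Our first result says that level zero always suffices.

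\begin{mainthm}\label{thm:A}
Let $U$ be any almost-canonically seminormed ring over any commutative ring. The following are equivalent:
\begin{enumerate}
\item $U$ satisfies SIC.
\item \textbf{Topological:} There is $p\in\widehat U_0$ with image $1$ in $\A$ such that $U_{<0}\,p=0=p\,U_{>0}$.
\item \textbf{Homological:} $\fL^0$ and $\fR^0$ are projective in the categories of exhaustive left and right modules.
\item \textbf{Categorical:} $\Phi^{\mathsf L}_0$ is an equivalence from left $\A$-modules to exhaustive left $U$-modules.
\item Every exhaustive left $U$-module is isomorphic to $\Phi^{\mathsf L}_0(M)$ for some $M$.
\end{enumerate}
\end{mainthm}

Conditions (iv) and (v) involve only one side. Condition (iii) is sharp: SIC can fail when every $\fL^n$ and $\fR^n$ other than $\fR^0$ is projective (Example~\ref{ex:dual}). Theorem~\ref{thm:half} determines exactly what projectivity on one side means.

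\aststitle{Testing on simple modules}

Under SIC, induction sends simple modules to simple modules. We prove the converse when $\A$ is Noetherian and satisfies a polynomial identity (is \emph{PI}).

\begin{mainthm}\label{thm:B}
Suppose that $\A$ is a Noetherian PI ring and that the homogeneous components of $\fL^0$ and $\fR^0$ are finitely generated over $\A$. Then SIC holds if and only if $\Phi^{\mathsf L}_0$ and $\Phi^{\mathsf R}_0$ send simple modules to simple modules.
\end{mainthm}

Finite generation of these components is necessary for SIC. Neither it nor the polynomial identity can be omitted from the theorem (Examples~\ref{ex:weyl} and~\ref{ex:cozzens}).

\aststitle{Vertex operator algebras}

For a VOA $\V$ we take $U=\mathscr U(\V)$. Then $\Omega_0(W)$ is the space of vectors in $W$ killed by all degree-lowering modes.

\begin{mainthm}\label{thm:C}
For a complex VOA $\V$ of CFT type, the following are equivalent:
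\begin{enumerate}
\item $\V$ satisfies smoothing.
\item Every admissible $\V$-module $W$ is generated by $\Omega_0(W)$.
\item For one $n$ with $\V_n\ne0$, the module $\fL^n$ is projective among exhaustive modules.
\item For one $n$ with $\V_n\ne0$, thick induction of left modules at level $n$ is an equivalence.
\end{enumerate}
Suppose moreover that the class $[\omega]\in\A$ of the conformal vector is algebraic and that $\A$ has finitely many central idempotents; for instance, $\dim\A<\infty$. Then these conditions are also equivalent to:
\begin{enumerate}[start=5]
\item There is some equivalence of categories between exhaustive modules and $\A$-modules.
\end{enumerate}
\end{mainthm}

If $\V\neq\CC$, every $n\ne1$ in $\NN$ is allowed in (iii) and (iv). For VOAs, we can also weaken the PI hypothesis of Theorem~\ref{thm:B}.

\begin{mainthm}\label{thm:D}
Let $\V$ be a strongly finitely generated complex VOA of CFT type.
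\begin{enumerate}
\item $\V$ satisfies smoothing if and only if $\Omega_0(\Phi^{\mathsf L}_0(M))=M$ for every cyclic $\A$-module $M$.
\item Let $\fg\subset\V_1$ be a reductive Lie subalgebra, possibly zero, that acts semisimply on $\V$. Suppose its centralizer $\A^{\fg}$ is PI. Then $\V$ satisfies smoothing if and only if $\Phi^{\mathsf L}_0(S)$ is irreducible for every irreducible $\A$-module $S$. It suffices to test those $S$ that are unions of $\fg$-submodules in the category $\cO$.
\end{enumerate}
\end{mainthm}

Part (ii) applies with $\fg=0$ when $\V$ is $C_2$-cofinite, and more generally when $\A$ is finite over its center. It also applies to every quotient of a universal affine VOA (Corollary~\ref{cor:affine}).

\subsection*{History}

Irreducibility of induced modules appears as a hypothesis in the work of Nagatomo and Tsuchiya \cite{NT05}. For \emph{semisimple} $\A$, it is shown in \cite{DGK24} that SIC holds if and only if the modules induced from simple ones are simple and ordinary. Theorem~\ref{thm:B} extends this beyond the semisimple case. That SIC implies (iii)--(v) of Theorem~\ref{thm:A} is due to \cite{GL26}, where the equivalence of (i) and (iv) is also given for VOAs of CFT type. Zhang \cite{Zh25} proved that, for an $\NN$-graded $C_2$-cofinite VOA, a module not generated by $\Omega_0$ obstructs the local freeness of coinvariants. By Theorem~\ref{thm:C}, such modules are the only obstruction to smoothing.

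The closest later work is that of Alekseev and Liu \cite{AL26}. For VOAs of CFT type, their Theorem 3.6 shows that SIC holds if and only if the canonical map from the induced to the coinduced module is \emph{bijective} for \emph{all} left and right $\A$-modules. Lemma~\ref{lem:identities} below is a one-sided form of their argument, and the implication (v)$\Rightarrow$(i) of Theorem~\ref{thm:A} is a short step from it. In their language, we show that surjectivity alone suffices for VOAs, and that injectivity on simple modules suffices in the setting of Theorem~\ref{thm:D}(ii). They also prove SIC for simple affine VOAs at admissible levels, using the theory of Harish-Chandra bimodules \cite{BG80}. We use that theory in \S\ref{sec:reductive}, with no assumption of complete reducibility in the category $\cO$.

The element $p$ of Theorem~\ref{thm:A} is an analogue of the extremal projector of Asherova, Smirnov and Tolstoy \cite{AST71}.

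\subsection*{Outline of the paper}

Part~1 fixes notation and compares induction with coinduction. Part~2 treats one-sided identities (\S\ref{sec:half}), and proves Theorem~\ref{thm:A} (\S\ref{sec:morita}) and Theorem~\ref{thm:B} (\S\ref{sec:irr}). Part~3 proves Theorems~\ref{thm:C} and~\ref{thm:D} (\S\ref{sec:voa}), gives counterexamples (\S\ref{sec:examples}), and states what remains open (\S\ref{sec:open}).

\part{Basic notions}

\section*{Conventions}
We work over a commutative ring $\Bbbk$. Rings are unital, and modules are left modules unless stated otherwise. Noetherian means left and right Noetherian. A ring is PI if it satisfies a monic polynomial identity.

\section{Induced and coinduced modules}\label{sec:basic}

\subsection{Seminormed rings and their modules}
We follow \cite[\S\S1--3]{GL26}. Let $U=\bigoplus_{d\in\mathbb Z}U_d$ be a graded ring. An \textbf{almost-canonical seminorm} on $U$ is a decreasing family of graded left ideals $\NL^nU$ such that $(\NL^nU)U_d\subset\NL^{n-d}U$, and such that $UU_{\le-n}$ is a degreewise dense subspace of $\NL^nU$ in the topology defined by the family. Put $\NR^nU_d=\NL^{n-d}U_d$ and
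\[
\fL^n=U/\NL^{n+1}U,\qquad \fR^n=U/\NR^{n+1}U,\qquad \A=\fL^0_0=\fR^0_0 .
\]
We write $1_n$ for the class of $1$ in $\fL^n$, and $\widehat U$ for the degreewise completion of $U$. The opposite ring with the reversed grading is again almost-canonically seminormed. Passing to it interchanges left and right in all that follows.

For a $U$-module $W$, let $\Omega_n(W)$ be the subspace killed by $\NL^{n+1}U$. Thus
\[
\Omega_n(W)=\Hom_U(\fL^n,W),\qquad U_d\,\Omega_n(W)\subset\Omega_{n+d}(W),
\]
and $\Omega_n(W)=0$ for $n<0$. The module $W$ is \textbf{exhaustive} if $W=\bigcup_n\Omega_n(W)$. Such modules form a category $\Ex(U)$ that contains all $\fL^n$ and is closed under submodules, quotients and direct sums. The ring $\widehat U$ acts naturally on them. An exhaustive module with a compatible $\NN$-grading is called \textbf{admissible}.

\begin{lemma}\label{lem:omega}
Let $W$ be exhaustive and $n\in\NN$. Then $\Omega_n(W)=\{w\mid U_{<-n}w=0\}$. If $W\ne0$, then $\Omega_0(W)\ne0$.
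\end{lemma}
\begin{proof}
The first assertion follows from the density of $UU_{<-n}$ in $\NL^{n+1}U$. For the second, take $m$ minimal with $\Omega_m(W)\ne0$. Then $U_{<0}\,\Omega_m(W)\subset\Omega_{m-1}(W)=0$, so $\Omega_m(W)\subset\Omega_0(W)$.
\end{proof}

The functor $\Omega_0\colon\Ex(U)\to\Mod(\A)$ has the left adjoint
\[
\Phi(M)=\Phi^{\mathsf L}_0(M)=\fL^0\otimes_{\A}M.
\]
This module is admissible and is generated by $\Phi(M)_0=M$. The \textbf{thick Zhu algebra} is $\mathscr A_n=\Omega_n(\fL^n)=\End_U(\fL^n)^{\mathrm{op}}$. \textbf{Thick induction} at level $n$ is the left adjoint $\fL^n\otimes_{\mathscr A_n}-$ of $\Omega_n\colon\Ex(U)\to\Mod(\mathscr A_n)$.

\subsection{Strong identities}
Multiplication in $U$ induces pairings $\langle\,,\rangle\colon\fR^0_{-n}\times\fL^0_n\to\A$. The $n$-th mode transition algebra is $\fA_n=\fL^0_n\otimes_{\A}\fR^0_{-n}$, with product $(x\otimes y)\star(x'\otimes y')=x\langle y,x'\rangle\otimes y'$. An element $t=\sum_ix_i\otimes y_i$ acts on $\fL^0_n$ and $\fR^0_{-n}$ by
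\[
t\star x=\sum_ix_i\langle y_i,x\rangle,\qquad y\star t=\sum_i\langle y,x_i\rangle y_i .
\]

\begin{definition}
We call $t\in\fA_n$ a \textbf{left strong identity} if $t\star x=x$ for all $x\in\fL^0_n$, and a \textbf{right strong identity} if $y\star t=y$ for all $y\in\fR^0_{-n}$. \textbf{SIC} says that every $\fA_n$ contains an element that is both.
\end{definition}

If $t$ is a left and $t'$ a right strong identity, then $t=t\star t'=t'$. So SIC holds as soon as identities of each kind exist for all $n$.

\subsection{Coinduced modules}
As in \cite[\S3.1]{AL26}, for an $\A$-module $M$ put
\[
\Psi(M)=\bigoplus_{n\ge0}\Hom_{\A}(\fR^0_{-n},M),\qquad (uf)(y)=f(yu).
\]
Then $\Psi(M)_0=M$, and there is a map of graded $U$-modules
\[
\can_M\colon\Phi(M)\longrightarrow\Psi(M),\qquad x\otimes m\longmapsto\langle-,x\rangle m .
\]
It is the identity in degree zero, and its image is $UM$.

\begin{lemma}\label{lem:psi}
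Let $M$ be an $\A$-module.
\begin{enumerate}
\item $\Psi(M)$ is admissible, and $\Omega_n(\Psi(M))=\bigoplus_{d\le n}\Psi(M)_d$.
\item $\can_M$ is injective if and only if $\Omega_0(\Phi(M))=M$. For simple $M$, this holds if and only if $\Phi(M)$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\fR^0_{-d}=U_{-d}/\NL^{d+1}U_{-d}$, so the left ideal $\NL^{d+1}U$ kills $\Psi(M)_d$. For $f\in\Psi(M)_d$ and $u\in U_{-d}$ we have $uf=f(u)\in M$. Hence $U_{-d}$ kills no nonzero element of $\Psi(M)_d$. The formula follows because $\Omega_n(\Psi(M))$ is a graded subspace.

(ii) If $\can_M$ is injective, then $\Omega_0(\Phi(M))=M$ by (i). Conversely, this equality gives $\Omega_0(\ker\can_M)=0$, so the kernel is zero by Lemma~\ref{lem:omega}. By the same lemma, it implies that each nonzero submodule of $\Phi(M)$ meets $M$; so $\Phi(M)$ is simple if $M$ is. Finally, if $\Phi(M)$ is simple, the nonzero map $\can_M$ is injective.
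\end{proof}

\begin{lemma}\label{lem:identities}
Fix $n\in\NN$.
\begin{enumerate}
\item $\fA_n$ has a right strong identity if and only if every $\can_M$ is surjective in degree $n$.
\item If $\fA_n$ has a left strong identity, then every $\can_M$ is injective in degree $n$.
\item If $\can_{\A}$ is injective, then a right strong identity is also a left one.
\end{enumerate}
\end{lemma}
\begin{proof}
For $t=\sum x_i\otimes y_i\in\fA_n$ and $f\in\Psi(M)_n$, put $\sigma(f)=\sum x_i\otimes f(y_i)$. Then
\[
(\can_M\sigma(f))(y)=f(y\star t),\qquad \sigma(\can_M(x\otimes m))=(t\star x)\otimes m .
\]
This proves (ii) and the forward direction of (i). For the converse, take $M=\fR^0_{-n}$. A preimage in $\Phi(M)_n=\fA_n$ of $\mathrm{id}_M\in\Psi(M)_n$ is a right strong identity. In (iii), we have $\langle y,t\star x\rangle=\langle y\star t,x\rangle=\langle y,x\rangle$ for all $y$. So $t\star x-x$ lies in $\ker\can_{\A}$.
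\end{proof}

\part{Characterizations of the strong identity condition}

\section{One-sided strong identities}\label{sec:half}

In this section we characterize the existence of right strong identities in terms of left modules.

\begin{theorem}\label{thm:half}
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\fA_n$ has a right strong identity.
\item There is $p\in\widehat U_0$ with image $1$ in $\A$ and $U_{<0}\,p=0$.
\item $\fL^0$ is projective in $\Ex(U)$.
\item Every exhaustive module $W$ is generated by $\Omega_0(W)$.
\item $\Psi(M)=UM$ for every $\A$-module $M$.
\item Every $\fL^n$ is projective in $\Ex(U)$.
\item Thick induction of left modules is an equivalence at every level.
\item Thick induction of left modules is an equivalence at level zero.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b),(f). Represent a right strong identity of $\fA_n$ by $\sum\alpha_i\otimes\beta_i$, with $\alpha_i\in U_n$ and $\beta_i\in U_{-n}$. Put $\tau_n=\sum\alpha_i\beta_i\in\NL^nU_0$. By definition,
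\[
U_{-n}(1-\tau_n)\subset\NR^1U_{-n}=\NL^{n+1}U_{-n}.
\]
By Lemma~\ref{lem:omega}, $1-\tau_n$ therefore maps $\Omega_n(W)$ into $\Omega_{n-1}(W)$ for every exhaustive $W$. It is the identity on $\Omega_{n-1}(W)$. For $m>n$, set
\[
p_{n,m}=(1-\tau_{n+1})(1-\tau_{n+2})\cdots(1-\tau_m).
\]
This element projects $\Omega_m(W)$ onto $\Omega_n(W)$. Since $p_{n,m+1}-p_{n,m}\in\NL^{m+1}U_0$, the limit $p_n=\lim_mp_{n,m}$ exists in $\widehat U_0$. It projects $W$ onto $\Omega_n(W)$, naturally in $W$. Hence $\Omega_n$ preserves surjections, which is (f). The element $p=p_0$ has image $1$ in $\A$, and $U_{<0}\,p\,1_m=0$ in $\fL^m$ for all $m$. As $\widehat U$ is the degreewise limit of the $\fL^m$, this gives (b).

(b)$\Rightarrow$(c). The element $p$ projects each exhaustive $W$ onto $\Omega_0(W)$. So $\Omega_0$ preserves surjections.

(c)$\Rightarrow$(d). Put $Q=W/U\Omega_0(W)$. The map $\Omega_0(W)\to\Omega_0(Q)$ is both zero and surjective. Hence $Q=0$ by Lemma~\ref{lem:omega}.

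(d)$\Rightarrow$(e)$\Rightarrow$(a). These are Lemmas~\ref{lem:psi}(i) and~\ref{lem:identities}(i).

Since (f) implies (c), conditions (a)--(f) are equivalent. Assume they hold. By (d), $\fL^0$ generates $\Ex(U)$, and so does $\fL^n$, which maps onto it. The module $\fL^n$ is also projective, and $\Hom_U(\fL^n,-)$ preserves direct sums because $\fL^n$ is cyclic. For such an object $P$ of a cocomplete abelian category, $\Hom(P,-)$ is an equivalence onto $\Mod(\End(P)^{\mathrm{op}})$ \cite[Chapter IV, \S4]{Mit65}. This proves (g), which contains (h). Finally, (h) makes $\Omega_0$ exact, which is (c).
\end{proof}

A positive level can replace level zero if raising operators of that degree detect $\Omega_0$.

\begin{proposition}\label{prop:level}
Fix $n\in\NN$. Suppose that $U_nw\ne0$ whenever $W$ is admissible and $0\ne w\in\Omega_0(W)$. If $\fL^n$ is projective in $\Ex(U)$, then the conditions of Theorem~\ref{thm:half} hold.
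\end{proposition}
\begin{proof}
Let $Q=\Psi(M)/UM$. By projectivity, $\Omega_n(Q)$ is the image of $\Omega_n(\Psi(M))$, so it lies in degrees at most $n$. If $Q\ne0$, choose a nonzero homogeneous $w\in Q$ of the lowest degree $m$. Then $m\ge1$ and $w\in\Omega_0(Q)$. Thus $U_nw\subset\Omega_n(Q)\cap Q_{m+n}=0$, a contradiction. This proves (e).
\end{proof}

\section{Morita-type equivalence at level zero}\label{sec:morita}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Applying Theorem~\ref{thm:half} to $U$ and to $U^{\mathrm{op}}$ gives (i)$\Leftrightarrow$(iii) and (ii)$\Rightarrow$(i).

(i)$\Rightarrow$(ii). The same theorem provides $p,q\in\widehat U_0$, both with image $1$ in $\A$, such that $U_{<0}\,p=0$ and $q\,U_{>0}=0$. The elements $1-p$ and $1-q$ lie in the closure of $\sum_{d>0}U_dU_{-d}$. Hence $(1-q)p=0=q(1-p)$, and $p=qp=q$.

(i)$\Rightarrow$(iv). By Lemma~\ref{lem:identities}(ii), $\can_{\A}$ is injective. So $\mathscr A_0=\Omega_0(\fL^0)=\A$ by Lemma~\ref{lem:psi}(ii). Thus $\Phi$ is thick induction at level zero, which is an equivalence by Theorem~\ref{thm:half}.

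(iv)$\Rightarrow$(v) is clear.

(v)$\Rightarrow$(i). Let $M$ be an $\A$-module, and choose an isomorphism of $U$-modules $\varphi\colon\Phi(M')\to\Psi(M)$. By Lemma~\ref{lem:psi}(i),
\[
\varphi(M')\subset\Omega_0(\Psi(M))=M.
\]
As $\Phi(M')_n=U_nM'$, the map $\varphi$ preserves degrees. It therefore restricts to an isomorphism $M'\to M$. If we use this to identify $M'$ with $M$, then $\varphi$ and $\can_M$ agree on the generating subspace $M$, so they are equal. Hence every $\can_M$ is bijective, and SIC follows from Lemma~\ref{lem:identities}(i) and (iii).
\end{proof}

\section{Irreducibility of induced modules}\label{sec:irr}

In this section we deduce left strong identities from injectivity of $\can_M$ on a small class of modules. We assume that all $\fL^0_n$ and $\fR^0_{-n}$ are finitely generated over $\A$.

\subsection{Gram matrices}\label{sec:gram}
Let $C$ be a ring, $g\in C$, and $\fr$ a right ideal with $g\fr=0$. For a $C$-module $N$, define
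\[
K(N)=\{v\in N\mid gv=0\}\big/\fr N .
\]

\begin{lemma}\label{lem:K}
If $0\to N'\to N\to N''\to0$ is exact, so is $K(N')\to K(N)\to K(N'')$. If $K(C/Cg)=0$, then $1\in\fr+Cg$.
\end{lemma}
\begin{proof}
Suppose that $gv=0$ and that $v$ maps into $\fr N''$. Then $v-u\in N'$ for some $u\in\fr N$, and $g(v-u)=0$. This proves exactness. For the second claim, note that $g$ kills the class of $1$ in $C/Cg$.
\end{proof}

Fix $n$, and choose generators $x_1,\dots,x_r$ of $\fL^0_n$ and $y_1,\dots,y_r$ of $\fR^0_{-n}$. Regard $x=(x_1,\dots,x_r)$ as a row vector, and set
\begin{equation}\label{eq:gram}
C=\Mat_r(\A),\qquad g=(\langle y_i,x_j\rangle)_{i,j},\qquad \fr=\{a\in C\mid xa=0\}.
\end{equation}
Then $g\fr=0$. The functor $M\mapsto M^r$, with $M^r$ the module of columns, is an equivalence from $\Mod(\A)$ to $\Mod(C)$.

\begin{lemma}\label{lem:gram}
For the data \eqref{eq:gram}, the kernel of $\can_M$ in degree $n$ is $K(M^r)$. If $1\in\fr+Cg$, then $\fA_n$ has a left strong identity.
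\end{lemma}
\begin{proof}
The columns of elements of $\fr$ are exactly the relations among the $x_j$. Hence $v\mapsto\sum x_j\otimes v_j$ identifies $M^r/\fr M^r$ with $\fL^0_n\otimes_{\A}M$. The image of this element under $\can_M$ takes the value $(gv)_i$ at $y_i$. This proves the first claim. If $1-bg\in\fr$, then $x=xbg$. So $t=\sum_{i,j}x_ib_{ij}\otimes y_j$ satisfies $t\star x_k=x_k$ for all $k$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
If $\can_M$ is injective for all cyclic $M$, then every $\fA_n$ has a left strong identity.
\end{proposition}
\begin{proof}
A finitely generated $\A$-module is an iterated extension of cyclic ones. By Lemmas~\ref{lem:K} and~\ref{lem:gram}, $K$ thus vanishes on all finitely generated $C$-modules, including $C/Cg$. The same two lemmas now give the identity.
\end{proof}

\subsection{PI rings}
A cyclic module need not have finite length, so the passage to simple modules requires another argument. We use two classical results \cite[13.3.8, 13.6.4, 13.6.5]{MR01}. By Kaplansky's theorem, a left or right primitive PI ring is simple Artinian. By the Posner--Rowen theorem, each nonzero ideal of a prime PI ring contains a nonzero central element, and inverting all nonzero central elements gives a simple Artinian ring.

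\begin{proposition}\label{prop:PI}
Let $C$ be a Noetherian PI ring, $g\in C$, and $\fr$ a right ideal with $g\fr=0$. If $K(S)=0$ for all simple $C$-modules $S$, then $1\in\fr+Cg$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:K}, it is enough to show that $K$ vanishes on finitely generated modules. Suppose not, and choose a finitely generated $M$ with $K(M)\ne0$ whose annihilator $P$ is as large as possible.

The ideal $P$ is prime. Indeed, suppose that ideals $I,J\supsetneq P$ satisfy $IJ\subset P$. Then $K(JM)=K(M/JM)=0$ by maximality, and so $K(M)=0$. Replacing $C$, $g$ and $\fr$ by their images modulo $P$, we may assume that $C$ is prime and that $K$ vanishes on finitely generated unfaithful modules. The ring $C$ is not simple Artinian, since otherwise $M$ would have finite length. By Kaplansky's theorem, it has no faithful simple right module.

Let $c\ne0$ be central, and let $N$ be a finitely generated module on which $c$ is injective. Since $N/cN$ is unfaithful, the sequence $0\to N\xrightarrow{c}N\to N/cN\to0$ gives
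\begin{equation}\label{eq:divisible}
K(N)=cK(N).
\end{equation}

We first apply this to $N=C$. The space $K(C)$ is a finitely generated \emph{right} $C$-module. If it were nonzero, it would have a simple quotient. This quotient would be unfaithful, and hence killed by a central $c\neq0$, contrary to \eqref{eq:divisible}. Thus $K(C)=0$.

In the simple Artinian localization of $C$, we can solve $gb'g=g$. Clearing denominators gives $b\in C$ and a central $c\ne0$ with $g(c-bg)=0$. As $K(C)=0$, we get $c-bg\in\fr$. It follows that $cK(N)=0$ for every module $N$: if $gv=0$, then $cv=(c-bg)v\in\fr N$.

Let $M'\subset M$ consist of the elements killed by a power of this $c$. It is finitely generated, hence unfaithful, so $K(M')=0$. Also $K(M/M')=cK(M/M')=0$ by \eqref{eq:divisible}. Therefore $K(M)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Under SIC, induction preserves simplicity by Lemmas~\ref{lem:identities}(ii) and~\ref{lem:psi}(ii). Conversely, suppose that $\Phi^{\mathsf L}_0$ preserves simplicity. By Lemmas~\ref{lem:psi}(ii) and~\ref{lem:gram}, $K$ vanishes on the simple modules of the Noetherian PI ring $\Mat_r(\A)$. Proposition~\ref{prop:PI} and Lemma~\ref{lem:gram} then give left strong identities. The same argument for $U^{\mathrm{op}}$ gives right ones.
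\end{proof}

\subsection{Reduction by a reductive Lie algebra}\label{sec:reductive}
Zhu algebras such as $U(\mathfrak{sl}_2)$ are not PI. We handle them by passing to invariants. Let $\fg$ be a complex reductive Lie algebra with a fixed triangular decomposition. A $\fg$-module is \textbf{locally in $\cO$} if it is a union of submodules in $\cO$. By a \textbf{Harish-Chandra bimodule} we mean a $U(\fg)$-bimodule that is a sum of finite-dimensional irreducible modules under the adjoint action. No finite generation is required.

Each maximal ideal $\fm$ of the center $Z(\fg)$ of $U(\fg)$ annihilates a Verma module $\Delta$ that is projective in $\cO$, namely one with dominant highest weight \cite[Proposition 3.8]{Hum08}. Then $H=\Hom_{\fg}(\Delta,-)$ is exact on modules locally in $\cO$. We need the following form of a theorem of Bernstein and Gelfand \cite{BG80}.

\begin{lemma}\label{lem:BG}
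Let $X$ be a Harish-Chandra bimodule. Then $X\otimes_{U(\fg)}\Delta$ is locally in $\cO$, and the map
\[
X^{\fg}/X^{\fg}\fm\longrightarrow H(X\otimes_{U(\fg)}\Delta),\qquad x\longmapsto(v\mapsto x\otimes v),
\]
is bijective.
\end{lemma}
\begin{proof}
First let $X=E\otimes U(\fg)$, with $E$ finite-dimensional and irreducible. Then $X\otimes_{U(\fg)}\Delta=E\otimes\Delta$ lies in $\cO$, and the map is
\[
(E\otimes U(\fg)/U(\fg)\fm)^{\fg}\longrightarrow(E\otimes\End_{\CC}\Delta)^{\fg}.
\]
It is bijective because $U(\fg)/U(\fg)\fm$ maps isomorphically onto the locally finite part of $\End_{\CC}\Delta$ under the adjoint action; see \cite{BG80} or \cite[Kapitel 6--7]{Jan83}. Any $X$ has a presentation by direct sums of these bimodules. Both sides are right exact in $X$ and commute with direct sums, so the general case follows.
\end{proof}

\begin{proposition}\label{prop:equivariant}
Let $C$ be a Noetherian $\CC$-algebra of countable dimension, with a homomorphism $U(\fg)\to C$ that makes it a Harish-Chandra bimodule. Suppose that $B=C^{\fg}$ is PI. Let $g\in B$, and let $\fr$ be a right ideal of $C$, stable under the adjoint action, with $g\fr=0$. If $K(S)=0$ for every simple $C$-module $S$ that is locally in $\cO$, then $1\in\fr+Cg$.
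\end{proposition}
\begin{proof}
The projection $C\to B$ onto the invariants is a map of $B$-bimodules. So $(C\fn)^{\fg}=\fn$ for each left ideal $\fn$ of $B$, and likewise on the right. In particular, $B$ is Noetherian. We will apply Proposition~\ref{prop:PI} to $B$, $g$ and $\fr^{\fg}$. Thus let $T=B/\fn$ be a simple $B$-module. We must show that every element of $T$ killed by $g$ lies in $\fr^{\fg}T$.

We first lift $T$ to a simple $C$-module. The image of $Z(\fg)$ is central in $B$. Since $T$ has countable dimension, Schur's lemma shows that $T$ is killed by a maximal ideal $\fm$ of $Z(\fg)$. Choose $\Delta$ and $H$ for this $\fm$. As $\fn$ commutes with $U(\fg)$, the quotient $X=C/C\fn$ is a $(C,U(\fg))$-bimodule, and $X^{\fg}=T$. By Lemma~\ref{lem:BG}, the $C$-module $Q=X\otimes_{U(\fg)}\Delta$ is locally in $\cO$ and satisfies $H(Q)\cong T\ne0$. It is cyclic, so it has a simple quotient $S$.

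Let $\varphi\in H(S)$ send $v$ to the class of $1\otimes v$. Then $S=C\varphi(\Delta)$, so $\varphi\ne0$. The ring $B$ acts on $H(S)$, and $\fn\varphi=0$. Since $T$ is simple, the map
\[
T\longrightarrow H(S),\qquad b+\fn\longmapsto b\varphi,
\]
is injective.

Now suppose that $g(b+\fn)=0$. Then $g$ kills the image of $b\varphi$. Since $K(S)=0$, this image lies in $\fr S=\fr\varphi(\Delta)$. Being a right ideal stable under the adjoint action, $\fr$ is a Harish-Chandra bimodule, and multiplication gives a surjection of $\fg$-modules
\[
\fr\otimes_{U(\fg)}\Delta\longrightarrow\fr\varphi(\Delta).
\]
By exactness of $H$ and Lemma~\ref{lem:BG}, there is $a\in\fr^{\fg}$ with $b\varphi=a\varphi$. Hence $b+\fn=a+\fn\in\fr^{\fg}T$, as required. Proposition~\ref{prop:PI} now gives $1\in\fr^{\fg}+Bg$.
\end{proof}

\part{Applications and examples}

\section{Application to vertex operator algebras}\label{sec:voa}

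Let $\V$ be a complex VOA of CFT type, with Virasoro modes $L(n)$, and let $U=\mathscr U(\V)$. This ring is topologically generated by the modes $J_n(v)=v_{(\wt v+n-1)}\in U_{-n}$. Its admissible modules are the admissible $\V$-modules, and $\A$ is Zhu's algebra. We use two facts from \cite[\S3.4 and Theorem 5.0.3]{DGK23}. First, smoothing is equivalent to SIC. Second, the formula for contragredient modules defines an anti-involution $\theta$ of $U$ that reverses degrees and interchanges $\NL^n$ with $\NR^n$. Consequently,
\begin{equation}\label{eq:theta}
\text{$\fA_n$ has a left strong identity if and only if it has a right one.}
\end{equation}
In particular, every condition of Theorem~\ref{thm:half} is equivalent to smoothing.

\subsection{Projectivity at one level}

\begin{lemma}\label{lem:simple}
If some $\fL^n$ is projective in $\Ex(U)$, then $\V$ is simple.
\end{lemma}
\begin{proof}
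Since $\V_d=U_d\vac$, no nonzero vector of degree $d$ in the contragredient module $\V'$ is killed by $U_{-d}$. So $\Omega_n(\V')$ lies in degrees at most $n$. Let $I$ be a nonzero proper submodule of $\V$. As $\V'\to I'$ is surjective, $\Omega_n(I')$ also lies in degrees at most $n$.

The lowest degree $m$ of $I'$ is positive, because $\V_0=\CC\vac$. Take $0\ne w\in I'_m$. Then $L(-1)^nw\in\Omega_n(I')\cap I'_{m+n}=0$. This contradicts
\[
L(1)^nL(-1)^nw=n!\,(2m)(2m+1)\cdots(2m+n-1)\,w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, conditions \textup{(i)--(iv)}]
By Theorem~\ref{thm:half}, (i) implies (ii) and (iv). Condition (ii), applied to the modules $\Psi(M)$, gives Theorem~\ref{thm:half}(e), and hence (i). Condition (iv) makes $\Omega_n$ exact, which is (iii).

Assume (iii). For $n=0$ we are done by Theorem~\ref{thm:half}, so let $n\ge1$. We verify the hypothesis of Proposition~\ref{prop:level}. Suppose that $0\ne w\in\Omega_0(W)$ and $U_nw=0$. Then $L(-n)w=0$. From $L(1)L(-j)w=(j+1)L(1-j)w$ for $j\geq2$, we deduce that $L(-1)w=0$. For such a vector, $v\mapsto v_{(-1)}w$ is a homomorphism of $\V$-modules $\V\to W$ \cite[\S4.7]{LL04}. It sends $\vac$ to $w$, so it is injective by Lemma~\ref{lem:simple}. But it kills $\V_n\neq0$, since $v_{(-1)}\in U_n$ for $v\in\V_n$. This is a contradiction. Proposition~\ref{prop:level} and \eqref{eq:theta} now give (i).
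\end{proof}

\subsection{Arbitrary equivalences of categories}

\begin{proof}[Proof of Theorem~\ref{thm:C}, condition \textup{(v)}]
By Theorem~\ref{thm:A}, (i) implies (v). Assume (v). Let $\mathcal Z$ be the commutative ring of natural endomorphisms of the identity functor of $\Ex(U)$. By (v), it is isomorphic to the center $Z(\A)$.

We construct a second map between these rings. An element $z\in\mathcal Z$ acts on $\fL^0$, commuting with $U$ on the left and with $\A$ on the right. So it commutes with $x\mapsto L(0)x-x[\omega]$, which is multiplication by $d$ on $\fL^0_d$. Therefore $\gamma(z)=z(1_0)$ lies in $\A$, and it is central. By naturality, $z$ acts on every $\Omega_0(W)=\Hom_U(\fL^0,W)$ as $\gamma(z)$. Thus $\gamma\colon\mathcal Z\to Z(\A)$ is a ring homomorphism.

If $z\ne0$ is idempotent, it acts as $1$ on some nonzero exhaustive module. Then $\gamma(z)\ne0$ by Lemma~\ref{lem:omega}. So $\gamma$ is injective on the Boolean algebra of idempotents. The two rings have the same finite number of idempotents, so every central idempotent of $\A$ lifts to an idempotent of $\mathcal Z$.

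As $[\omega]$ is central and algebraic, we can write $1=\sum_h\epsilon_h$, a finite sum of orthogonal central idempotents with $([\omega]-h)\epsilon_h$ nilpotent. Choose idempotents $z_h$ with $\gamma(z_h)=\epsilon_h$. It suffices to check Theorem~\ref{thm:half}(e) for modules $M=\epsilon_hM$. For such $M$, Lemma~\ref{lem:psi}(i) gives $\Omega_0((1-z_h)\Psi(M))=0$. Hence $z_h$ acts as $1$ on $\Psi(M)$, and so on $Q=\Psi(M)/UM$. It follows that $L(0)-h$ is nilpotent on $\Omega_0(Q)$.

On the other hand, $(L(0)f)(y)=([\omega]+d)f(y)$ for $f\in\Psi(M)_d$. So $L(0)-h-d$ is nilpotent on $Q_d$. Since $Q_0=0$, the operator $L(0)-h$ is injective on $Q$. Thus $\Omega_0(Q)=0$, and $Q=0$.
\end{proof}

\subsection{Irreducibility of generalized Verma modules}

The next lemma is standard; compare \cite{KL99}.

\begin{lemma}\label{lem:fg}
If $\V$ is strongly finitely generated, then $\A$ is Noetherian, and all $\fL^0_n$ and $\fR^0_{-n}$ are finitely generated over $\A$.
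\end{lemma}
\begin{proof}
Let $a^1,\dots,a^k$ be homogeneous strong generators. Filter $\fL^0$ by letting $F_d$ be the span of the vectors $J_{n_1}(v_1)\cdots J_{n_s}(v_s)1_0$ with $\sum\wt v_i\le d$. By the commutator formula, the modes commute on $\operatorname{gr}\fL^0$. By the formula for the modes of a normally ordered product, $\operatorname{gr}\fL^0$ is generated from $1_0$ by the modes of the $a^i$. It is therefore a cyclic module over the polynomial ring in the $J_{-m}(a^i)$ with $m\ge0$. Each $\operatorname{gr}\fL^0_n$ is then finitely generated over $\CC[J_0(a^1),\dots,J_0(a^k)]$, and $J_0(a^i)$ acts on it as right multiplication by $[a^i]$. So $\operatorname{gr}\A$ is a finitely generated commutative algebra and $\operatorname{gr}\fL^0_n$ is finite over it. The assertions for $\A$ and $\fL^0_n$ follow. For $\fR^0_{-n}$, apply $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
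Both conditions are necessary by Lemmas~\ref{lem:identities}(ii) and~\ref{lem:psi}(ii). Sufficiency in (i) follows from Lemmas~\ref{lem:fg} and~\ref{lem:psi}(ii), Proposition~\ref{prop:cyclic} and \eqref{eq:theta}.

For (ii), fix $n$. The relation $[J_0(a),J_m(v)]=J_m(a_{(0)}v)$ holds for $a\in\fg$. So the adjoint action makes $\A$, $\fL^0_n$ and $\fR^0_{-n}$ into quotients of direct sums of tensor powers of $\V$. They are therefore sums of finite-dimensional irreducible $\fg$-modules. Their $\A$-module structures and their pairing are equivariant.

By Lemma~\ref{lem:fg}, there are a nonzero finite-dimensional semisimple $\fg$-module $E$ and equivariant maps $E\to\fL^0_n$ and $E^*\to\fR^0_{-n}$ whose images generate over $\A$. Let $x_i$ and $y_i$ be the images of dual bases, and form the data \eqref{eq:gram}. Map $U(\fg)$ to $C=\End(E)\otimes\A$ by
\[
a\longmapsto a_E\otimes1+1\otimes[a]\qquad(a\in\fg).
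\]
Then $C$ is a Noetherian algebra of countable dimension and a Harish-Chandra bimodule. The matrix $g$ is invariant, since it represents the equivariant pairing $E^*\otimes E\to\A$. The right ideal $\fr$ is stable, since it is the kernel of the equivariant map $C\to\Hom(E,\fL^0_n)$ given by $a\mapsto xa$.

Next we check that $C^{\fg}$ is PI. Every right $\A^{\fg}$-submodule $N\subset C^{\fg}$ satisfies $(N\A)^{\fg}=N$, and $C$ is a Noetherian right $\A$-module. Hence $C^{\fg}$ is finitely generated over $\A^{\fg}$. A ring that is finitely generated as a right module over a PI subring is PI \cite[13.4.9]{MR01}.

A simple $C$-module has the form $E\otimes S$, with $S$ a simple $\A$-module. If it is locally in $\cO$, then so is $S$, being a quotient of the $\fg$-module $E^*\otimes E\otimes S$. By hypothesis $\Phi(S)$ is then irreducible, so $K(E\otimes S)=0$ by Lemmas~\ref{lem:psi}(ii) and~\ref{lem:gram}. Proposition~\ref{prop:equivariant} gives $1\in\fr+Cg$. By Lemma~\ref{lem:gram} and \eqref{eq:theta}, SIC holds.
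\end{proof}

\begin{corollary}\label{cor:affine}
Let $\fg$ be simple, let $k\ne-h^\vee$, and let $\V$ be a nonzero quotient of $V^k(\fg)$. Then $\V$ satisfies smoothing if and only if $\Phi(S)$ is irreducible for every irreducible highest weight $\fg$-module $S$ that is an $\A$-module.
\end{corollary}
\begin{proof}
Here $\A$ is a quotient of $U(\fg)$, so $\A^{\fg}$ is its center. A simple $\A$-module that is locally in $\cO$ is an irreducible highest weight $\fg$-module. Apply Theorem~\ref{thm:D}(ii) to the image of $\fg$ in $\V_1$.
\end{proof}

These $\Phi(S)$ are highest weight $\widehat{\fg}$-modules. So smoothing holds whenever the $\V$-modules in the affine category $\cO$ are completely reducible. Arakawa \cite{Ara16} proved this complete reducibility for $L_k(\fg)$ at admissible levels, and in that case we recover \cite[Theorem B]{AL26}.

\section{Examples showing that the hypotheses are needed}\label{sec:examples}

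In these examples $\Bbbk$ is a field and the seminorm is the canonical one, $\NL^nU=UU_{\le-n}$.

\begin{example}\label{ex:dual}
Let $U=\Bbbk[x]/(x^2)$ with $\deg x=1$. Then $\fL^n=U$ for $n\ge0$ and $\fR^n=U$ for $n\ge1$, so all these modules are projective. But $\fA_1=0$ and $\fL^0_1\ne0$, so SIC fails. Thus Theorem~\ref{thm:A}(iii) needs both sides, and level zero cannot be replaced by all the positive levels together.
\end{example}

\begin{example}\label{ex:weyl}
Let $U$ be the complex Weyl algebra on $x_i,\partial_i$ for $i\in\NN$, with $\deg x_i=1$ and $\deg\partial_i=-1$. Then $\A=\CC$, and the induced modules $\fL^0=\CC[x_0,x_1,\dots]$ and $\fR^0=\CC[\partial_0,\partial_1,\dots]$ are simple. Elements of $\fA_1$ act with finite rank on the infinite-dimensional space $\fL^0_1$, so SIC fails. Thus Theorem~\ref{thm:B} needs finite generation.
\end{example}

\begin{example}\label{ex:cozzens}
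We use a ring studied by Cozzens \cite{Coz70}. Let $F$ be a differentially closed field of characteristic zero with field of constants $\Bbbk$. Let $D=F[\partial]$ be its ring of differential operators, a principal ideal domain on both sides. A simple $D$-module $S$ is finite-dimensional over $F$. Every inhomogeneous linear differential system $v'+av=b$ over $F$ has a solution in $F$, so $\partial S=S$. Consider
\[
U=\begin{pmatrix}D&0\\ D/\partial D&\Bbbk\end{pmatrix},
\]
with the diagonal in degree $0$ and the corner in degree $1$. Then $\A=D\times\Bbbk$ is Noetherian, $\fR^0=\A$, and $\fL^0=\A\oplus D/\partial D$. All components are cyclic over $\A$.

The space $\fL^0_1\otimes_{\A}S$ equals $S/\partial S=0$ for a simple $D$-module $S$, and it also vanishes for the simple module of the factor $\Bbbk$. So both induction functors preserve simplicity. Yet $\fA_1=0\ne\fL^0_1$, and SIC fails. Thus Theorem~\ref{thm:B} is false without the polynomial identity.
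\end{example}

\section{Perspectives}\label{sec:open}

Two questions about VOAs are not settled here. First, we do not know whether the hypothesis on $\A^{\fg}$ can be removed from Theorem~\ref{thm:D}(ii). Without it, we have proved only the test on cyclic modules in Theorem~\ref{thm:D}(i). By Example~\ref{ex:cozzens}, a proof would have to use more than the finiteness properties in Lemma~\ref{lem:fg}. Second, we do not know whether the level $n=1$ can be allowed in Theorem~\ref{thm:C} when $\V_1=0$.

\end{document}
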